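# The Ibukiyama–Clerc covariance theorem by orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc, extending a theorem of Ibukiyama, showed that pluriharmonic polynomials give symmetry breaking differential operators on tube domains. We give a short proof that treats all group elements at once. The two sides of the covariance identity have the same leading term, and both are orthogonal to all terms of lower order for a natural inner product. Hence they are equal.

## 1. The theorem

### Notation

Let $J$ be a simple Euclidean Jordan algebra of rank $r$, with unit $e$, symmetric cone $\Omega$ and complexification $\mathbb J$. Extend $(x,y)=\operatorname{tr}(xy)$ bilinearly to $\mathbb J$, and write $\ell^\top$ for the transpose of a linear map $\ell$. Let $T=J+i\Omega$, and let $G$ be the identity component of $\operatorname{Aut}(T)$. For a polynomial $s$ on $\mathbb J$, let $D_s$ be the holomorphic constant coefficient operator with $D_se^{(z,v)}=s(v)e^{(z,v)}$.

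A *representation* of $J$ on a Euclidean space $E$ is a linear map $\Phi:J\to\operatorname{Sym}(E)$ with $\Phi(e)=\mathrm{id}$ and $\Phi(x^2)=\Phi(x)^2$. Define $Q:E\to J$, $N$ and $m$ by
$$(x,Q(\xi))=\langle\Phi(x)\xi,\xi\rangle,\qquad N=\dim E=2rm .$$
The representation is *regular* if $Q(E)\supset\Omega$. For $y\in\Omega$, the elements $y^{\pm1/2}$ are polynomials in $y$. Since $\Phi$ preserves powers, the operators $\Phi(y^{\pm1/2})$ are mutually inverse, and $\Phi(y)=\Phi(y^{1/2})^2$ is positive definite.

Fix orthogonal idempotents $c_1,\dots,c_k$ with sum $e$, and put
$$J_j=\{x\in J:c_jx=x\},\qquad J_{\mathbf c}=J_1\oplus\dots\oplus J_k,\qquad T_{\mathbf c}=T\cap\mathbb J_{\mathbf c}.$$
Let $G_{\mathbf c}$ be the identity component of the stabilizer of $T_{\mathbf c}$ in $G$. Let $L_{\mathbf c}$ be the identity component of the stabilizer of $J_{\mathbf c}$ in the structure group $\operatorname{Str}(J)$.

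### Background

We use the following textbook facts from [FK, Chapters III, IV, VIII, X]. No result of Clerc's paper [C] is used.

* **(F1)** The $J_j$ are Euclidean subalgebras, and $J_iJ_j=0$ for $i\ne j$. On $\mathbb J_{\mathbf c}$ we have $\det x=\prod_j\det_jx_j$. The domain $T_{\mathbf c}$ is the product of the tubes $T_j$ of the $J_j$.
* **(F2)** The Lie algebra of $\operatorname{Str}(J)$ consists of the sums $M_a+\delta$, where $M_a:x\mapsto ax$ is symmetric and $\delta$ is a derivation, which is skew. Its complexification is the Lie algebra of $\operatorname{Str}(\mathbb J)$. There is a character $\chi$ of $\operatorname{Str}(\mathbb J)$ with $\det(\ell x)=\chi(\ell)\det x$. The same holds for each $J_j$, with a character $\chi_j$.
* **(F3)** The maps $z\mapsto\ell z+u$, with $\ell\in\operatorname{Str}(J)^0$ and $u\in J$, lie in $G$ and act transitively on $T$. Point stabilizers in $G$ are compact. For $g\in G$, the differential $g'(z)$ lies in $\operatorname{Str}(\mathbb J)$.
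* **(F4)** $\operatorname{Det}\Phi(x)=(\det x)^{N/r}$.

### Statement

Every $\ell\in L_{\mathbf c}$ restricts to maps $\ell_j\in\operatorname{Str}(J_j)$, and every $g\in G_{\mathbf c}$ acts on $T_{\mathbf c}$ by $z\mapsto\sum_j g_j(z_j)$ with $g_j\in\operatorname{Aut}(T_j)^0$. Both assertions are proved in Lemma 3.

A polynomial $q$ on $J$ is *$\mathbf c$-homogeneous* of multidegree $(p_1,\dots,p_k)\in\mathbb Z^k$ if
$$q\circ\ell=\prod_j\chi_j(\ell_j)^{p_j}\,q\qquad(\ell\in L_{\mathbf c}).\tag{H}$$
A polynomial $p$ on $E$ is *$\mathbf c$-pluriharmonic* if $p\circ\Phi(x)$ is harmonic for every $x\in J_{\mathbf c}$.

The twofold cover $\widetilde G_{\mathbf c}$ consists of the pairs $(g,\psi)$, where $g\in G_{\mathbf c}$ and $\psi$ is a holomorphic square root of $\chi(g'(\cdot))$ on $T$. A *restriction* of $(g,\psi)$ is a family $(g_j,\psi_j)$ of the same kind on the $T_j$:
$$\psi_j(z_j)^2=\chi_j(g_j'(z_j)),\qquad \prod_j\psi_j(z_j)=\psi(z)\qquad(z\in T_{\mathbf c}).$$
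Any such choice of the $\psi_j$ is allowed below.

> **Theorem** ([C, Theorem 5.1]). Let $(E,\Phi)$ be regular, with $m\in\mathbb N$. Let $q$ be $\mathbf c$-homogeneous of multidegree $(p_1,\dots,p_k)$, and suppose that $q\circ Q$ is $\mathbf c$-pluriharmonic. Then for all $(g,\psi)\in\widetilde G_{\mathbf c}$, $F\in\mathcal O(T)$ and $z\in T_{\mathbf c}$,
> $$D_q\big(\psi^m\cdot(F\circ g)\big)(z)=\prod_j\psi_j(z_j)^{m+2p_j}\,(D_qF)(gz).\tag{1}$$

By definition $\pi_m\big((g,\psi)^{-1}\big)F=\psi^m\cdot(F\circ g)$, and likewise on each $T_j$. So (1) is exactly Clerc's relation
$$\operatorname{res}\circ D_q\circ\pi_m(\gamma)=\Big(\bigotimes_j\pi^{(j)}_{m+2p_j}(\gamma_j)\Big)\circ\operatorname{res}\circ D_q\qquad(\gamma\in\widetilde G_{\mathbf c}).$$
Non-integral exponents are treated in the final remark.

## 2. Previous proofs, and what is new

Ibukiyama [I] proved the theorem for real symmetric matrices, together with a converse and a vector-valued version. The underlying theory of pluriharmonic polynomials is due to Kashiwara and Vergne [KV].

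Clerc [C] proved the theorem above by Ibukiyama's method. He describes the group $G_{\mathbf c}$ and checks (1) on three kinds of generators. For the inversion $z\mapsto-z^{-1}$, he writes a Gaussian as a Fourier integral and splits $E$ into blocks. He then applies Hecke's formula, continued to complex parameters, on each block.

There are also infinitesimal approaches. Ban [B] derives operators of this type for classical groups from Howe duality. The F-method of Kobayashi and Pevzner [KP] uses generalized Verma modules to turn covariance into a second order system for $q$. To obtain the theorem that way, one computes this system and matches it with the Laplace equations on $E$.

The difficulty in (1) is that the chain rule produces many lower order terms on the left, and all of them must cancel. These approaches obtain the cancellation from the explicit action of the inversion or of the quadratic vector fields.

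**What is new is an argument in which the lower order terms are never computed.** It needs neither generators nor the Lie algebra of $G_{\mathbf c}$. It also needs no Fourier transform, decomposition of $E$, or differential equation for $q$ on $J$. The only integral evaluated is the real Gaussian integral. The argument proves a more general pointwise statement, the Proposition of §4, which involves no idempotents and no subgroup.

The ingredients are classical. The inner product below is the one attached to the reproducing kernel $\det((z-\bar w)/2i)^{-m}$; see [KV] and [FK, Chapter XIII]. Filtering by order of differentiation to study restrictions goes back at least to Jakobsen and Vergne [JV]. Orthogonality properties of the symbols appear in [IZ]. I have not seen covariance deduced from orthogonality as it is here. However, I could not search the literature, and all attributions other than those to [C] are from memory.

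## 3. Two classical lemmas

The first lemma generalizes the formula $\operatorname{Im}gz=\operatorname{Im}z/|cz+d|^2$.

**Lemma 1.** *For $g\in G$ and $z\in T$, we have $\det\operatorname{Im}(gz)=|\chi(g'(z))|\,\det\operatorname{Im}z$.*

*Proof.* The quotient $\rho(g,z)>0$ of the two sides satisfies $\rho(hg,z)=\rho(h,gz)\rho(g,z)$. It equals $1$ for the affine maps in (F3). These act transitively, so we may assume $gz=z$. On the compact stabilizer of $z$, the map $\rho(\cdot,z)$ is a continuous homomorphism to $\mathbb R_{>0}$, hence trivial. ∎

**Lemma 2.** *Let $h$ be a homogeneous harmonic polynomial of degree $n$ on $E$, and let $f$ be a polynomial of degree less than $n$. Then $\int_E hf\,e^{-|\eta|^2}d\eta=0$.*

*Proof.* For $n=0$ we have $f=0$. For $n>0$, harmonicity and Euler's identity give $\operatorname{div}(e^{-|\eta|^2}\nabla h)=-2nh\,e^{-|\eta|^2}$. Integrating by parts,
$$2n\int_E hf\,e^{-|\eta|^2}d\eta=\sum_{a=1}^N\int_E(\partial_ah)(\partial_af)\,e^{-|\eta|^2}d\eta .$$
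The right side vanishes by induction on $n$. ∎

## 4. The lower order terms vanish

Call a homogeneous polynomial $q$ on $\mathbb J$ *harmonic at* $w\in T$ if $q\circ Q\circ\Phi\big((\operatorname{Im}w)^{-1/2}\big)$ is harmonic on $E$.

> **Proposition.** Let $(E,\Phi)$ be regular, with $m=N/2r$ not necessarily an integer. Let $g\in G$, and let $\varphi\in\mathcal O(T)$ satisfy $|\varphi|^2=|\chi(g'(\cdot))|^m$. Fix $z\in T$ and a homogeneous polynomial $q$, and put $\tilde q=q\circ g'(z)^\top$. If $q$ is harmonic at $z$ and $\tilde q$ is harmonic at $gz$, then
> $$D_q\big(\varphi\cdot(F\circ g)\big)(z)=\varphi(z)\,(D_{\tilde q}F)(gz)\qquad\text{for all }F\in\mathcal O(T).$$

*Proof.* Let $d$ be the degree of $q$, and put $UF=\varphi\cdot(F\circ g)$. For $w\in T$ and a polynomial $s$, let $[s]_w$ be the functional $F\mapsto(D_sF)(w)$ on $\mathcal O(T)$. Let
$$V_w=\{[s]_w:\deg s<d\}$$
be the space of functionals of lower order at $w$.

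By the chain and product rules, $\mu\mapsto\mu\circ U$ maps $V_z$ into $V_{gz}$. It is onto, because $U^{-1}$ is also a substitution followed by a multiplication. The same rules show that the leading term of $[q]_z\circ U$ is $\varphi(z)[\tilde q]_{gz}$, that is,
$$R:=[q]_z\circ U-\varphi(z)[\tilde q]_{gz}\ \in\ V_{gz}.\tag{2}$$
We must show that $R=0$.

**Step 1: an inner product.** For $\xi\in E$, let $F_\xi(w)=e^{\frac i2(w,Q(\xi))}$. For two functionals $\mu,\nu$ of the above kind at the same point $w$, put
$$B(\mu,\nu)=\int_E\mu(F_\xi)\,\overline{\nu(F_\xi)}\,d\xi .$$
Explicitly, with $y=\operatorname{Im}w$,
$$B([s]_w,[t]_w)=\int_E s\big(\tfrac i2Q(\xi)\big)\,\overline{t\big(\tfrac i2Q(\xi)\big)}\,e^{-\langle\Phi(y)\xi,\xi\rangle}\,d\xi.\tag{3}$$
This form is positive definite. Indeed, if $B([s]_w,[s]_w)=0$, then by regularity $s$ vanishes on $\frac i2\Omega$, so $s=0$.

**Step 2: $U$ preserves it.** The Gaussian integral and (F4) give
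$$\int_E|F_\xi(w)|^2d\xi=\pi^{N/2}(\det\operatorname{Im}w)^{-m}.$$
By Lemma 1 and the assumption on $|\varphi|$, it follows that
$$\int_E|UF_\xi(w)|^2d\xi=\int_E|F_\xi(w)|^2d\xi\qquad\text{for all }w\in T.$$
Apply $D_s\overline{D_t}$ in the variable $w$, where $\overline{D_t}$ is the conjugate, antiholomorphic operator. We may differentiate under the integrals: locally uniformly in $w$, each derivative of either integrand is $O(e^{-\varepsilon|\xi|^2})$ for some $\varepsilon>0$. For holomorphic $H$ we have $D_s\overline{D_t}\,|H|^2=D_sH\cdot\overline{D_tH}$. Hence, at $w=z$,
$$B([s]_z\circ U,\,[t]_z\circ U)=B([s]_z,[t]_z).$$

**Step 3: harmonicity gives orthogonality.** Let $s$ be homogeneous of degree $d$ and harmonic at $w$, and let $\deg t<d$. Substitute $\xi=\Phi(y^{-1/2})\eta$ in (3). The weight becomes $e^{-|\eta|^2}$. The first factor becomes a homogeneous harmonic polynomial of degree $2d$, and the second a polynomial of degree less than $2d$. The integral vanishes by Lemma 2. Thus $[s]_w\perp V_w$.

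**Conclusion.** By Step 3, $[q]_z\perp V_z$ and $[\tilde q]_{gz}\perp V_{gz}$. By Step 2, $[q]_z\circ U$ is then orthogonal to $V_z\circ U=V_{gz}$. So $R\perp V_{gz}$. But $R\in V_{gz}$ by (2), and therefore $R=0$ by Step 1. ∎

## 5. The leading term

It remains to identify $\tilde q$ when $g\in G_{\mathbf c}$. Part (a) of the next lemma also justifies the notation of §1.

**Lemma 3.**

(a) *The restrictions $\ell_j$ and $(g_j,\psi_j)$ described in §1 exist.*

(b) *If $q$ satisfies* (H), *then for $g\in G_{\mathbf c}$ and $z\in T_{\mathbf c}$,*
$$q\circ g'(z)^\top=\prod_j\chi_j(g_j'(z_j))^{p_j}\,q .$$

*Proof.* Let $\mathbb L_{\mathbf c}$ be the identity component of the stabilizer of $\mathbb J_{\mathbf c}$ in $\operatorname{Str}(\mathbb J)$. It contains $L_{\mathbf c}$. It also contains $g'(z)$ for $(g,z)\in G_{\mathbf c}\times T_{\mathbf c}$, because $g'(z)$ preserves the tangent space $\mathbb J_{\mathbf c}$ and $G_{\mathbf c}\times T_{\mathbf c}$ is connected.

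If $M_a+\delta$ preserves $\mathbb J_{\mathbf c}$, evaluation at $e$ gives $a\in\mathbb J_{\mathbf c}$. Then $M_a$ and $\delta$ each preserve $\mathbb J_{\mathbf c}$, as do their real and imaginary parts. By (F2), $\mathbb L_{\mathbf c}$ is therefore generated by the elements $\exp(\tau X)$, $\tau\in\mathbb C$, where either

* $X=M_a$ with $a\in J_{\mathbf c}$, or
* $X=\delta$ is a derivation of $J$ preserving $J_{\mathbf c}$.

In the second case $\delta c_j=2c_j(\delta c_j)$. Multiplication by $c_j$ has only the eigenvalues $0$ and $1$ on $J_{\mathbf c}$, so $\delta c_j=0$.

(a) In both cases $X$ preserves each $J_j$ and acts there as a multiplication or a derivation. So every $\ell\in\mathbb L_{\mathbf c}$ restricts to elements $\ell_j\in\operatorname{Str}(\mathbb J_j)$, which are real if $\ell\in L_{\mathbf c}$.

In particular, $g|_{T_{\mathbf c}}$ has a block diagonal Jacobian on the convex set $\prod_j T_j$, so $g(z)=\sum_jg_j(z_j)$. The same holds for $g^{-1}$, so each $g_j$ is an automorphism, and it lies in $\operatorname{Aut}(T_j)^0$ by continuity. Finally, (F1) gives
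$$\chi(g'(z))=\det(g'(z)e)=\prod_j\chi_j(g_j'(z_j)).$$
Hence holomorphic square roots $\psi_j$ can be chosen with product $\psi$.

(b) It suffices to show that $q\circ\ell^\top=\prod_j\chi_j(\ell_j)^{p_j}q$ for all $\ell\in\mathbb L_{\mathbf c}$. This property is stable under products, so take $\ell=\exp(\tau X)$. Both sides are entire in $\tau$, so take $\tau$ real. Then $\ell\in L_{\mathbf c}$. If $X=M_a$, then $\ell^\top=\ell$. If $X=\delta$, then $\ell^\top=\ell^{-1}$ and $\chi_j(\ell_j)=\det_j(\ell c_j)=1$. In both cases the claim follows from (H). ∎

**Proof of the Theorem.** Condition (H), applied to positive scalars, shows that $q$ is homogeneous. For $w\in T_{\mathbf c}$ we have $(\operatorname{Im}w)^{-1/2}\in J_{\mathbf c}$. So pluriharmonicity makes $q$ harmonic at every point of $T_{\mathbf c}$, in particular at $z$ and at $gz$. By Lemma 3(b),
$$\tilde q=\prod_j\psi_j(z_j)^{2p_j}\,q .$$
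This is a scalar multiple of $q$, so it is harmonic at $gz$. The Proposition with $\varphi=\psi^m$, together with $\psi(z)=\prod_j\psi_j(z_j)$, gives (1). ∎

**Remark (non-integral exponents).** Integrality served only to make the powers single-valued. Drop the assumption that $m=N/2r$ is an integer, and allow real $p_j$ in (H). Define all powers by continuation along one path from the identity to $g$ in $G_{\mathbf c}$. The Proposition applies as stated. The proof of Lemma 3(b) applies on the universal cover of $\mathbb L_{\mathbf c}$, which is generated by the lifts of the same one-parameter subgroups. Hence (1) holds in this generality on the universal cover of $G_{\mathbf c}$.
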